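\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\ketm#1{\left\vert #1\right\rangle}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Quantum walk with a step-dependent coin: exact solution and spreading laws for every rotation angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the quantum walk whose coin angle at step $t$ is $t\theta$, for every real $\theta$. For irrational $\theta/\pi$, we find the propagator in closed form on an explicit set of momenta. The probability that escapes arbitrarily far from the origin is exactly $(2/\pi)\arccos e^{-\beta}$, where $\beta$ is the exponential rate at which $\theta/\pi$ is approximated by rationals. The upper growth exponent of the $r$th moment of the position is $\max\{0,r-(r+1)/(2\nu)\}$, where $\nu+1$ is the irrationality exponent of $\theta/\pi$. For almost every angle, therefore, the walker is localized and has bounded entropy, while its time-averaged width over $T$ steps grows as $T^{1/4+o(1)}$. The solution also proves the localization that Cedzich and Werner conjectured for quasi-periodic coins.
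\end{abstract}

\maketitle

\section{Introduction}

A classical random walker covers a distance of order $\sqrt T$ in $T$ steps. In a quantum walk (QW) \cite{Aharonov}, the coin toss is replaced by a unitary operator and different paths interfere. With a generic step-independent coin (SIC), the distance is then of order $T$ \cite{Konno,Grimmett}.

This spreading can be changed, without loss of coherence, by varying the coin in time \cite{Banuls,Romanelli}. Panahiyan and Fritzsche \cite{PF} considered a step-dependent coin (SDC) whose angle increases by $\theta$ in each step. From simulations at selected rational values of $\theta/\pi$, they sorted the walks into localized, classical like, semi-classical and quantum like classes.

Several analytical results bear on this model. Xue et al.\ \cite{Xue} observed revivals with a linearly ramped coin. Cedzich and Werner \cite{CW16} explained them by a trace formula from the theory of electric walks \cite{Electric}, and obtained approximate revivals for irrational angles. For angles with a bounded continued fraction, they conjectured from numerics that there is no transport. Katayama et al.\ \cite{Katayama} described the trajectories in a long-wavelength approximation. For the related electric walks, Anderson localization is known for almost all fields \cite{CW21}, and sharp velocity bounds are known for rational fields \cite{ACSW,ACS}. To our knowledge, neither localization nor a spreading law has been proved for the SDC walk at any irrational $\theta/\pi$.

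The question is thus which long-time behaviors can be selected by the single parameter $\theta$. Below, we answer it for all angles. We give a necessary and sufficient condition for localization, the exact escaping probability when it fails, and the growth exponent of every moment. The rational angles follow quickly from the known trace formula and are included for completeness. The new results concern the irrational ones.

Section \ref{Walk} defines the walk. Section \ref{Solution} states its solution and the resulting classification. Experiments and the entropy are discussed in Sections \ref{Experiment} and \ref{Entropy}, and Section \ref{Conclusion} concludes. The proofs are given in Appendix A, and more general coins are treated in Appendix B.

\section{Quantum walk with a step-dependent coin}\label{Walk}

The walker starts at position $0$ with an arbitrary coin state $\chi_0$. Step $t=1,2,\dots$ applies the coin
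\begin{equation}
\widehat C_t=\begin{pmatrix}\cos t\theta&\sin t\theta\\ \sin t\theta&-\cos t\theta\end{pmatrix}=e^{-it\theta\sigma_y}\sigma_z ,
\end{equation}
followed by the shift $\widehat S$, which moves $\ketm0_C$ one site to the right and $\ketm1_C$ one site to the left. Let $P_T(n)$ be the probability of position $n$ after $T$ steps, and put
\begin{equation}
\mathcal P_T(R)=\sum_{|n|>R}P_T(n),\qquad
\langle|X|^r\rangle_T=\sum_n|n|^rP_T(n),\qquad
P_{esc}=\lim_{R\to\infty}\limsup_{T\to\infty}\mathcal P_T(R).
\end{equation}
We call the walk \textit{localized} if $P_{esc}=0$, or equivalently if $\sup_T\mathcal P_T(R)\to0$ as $R\to\infty$.

Under the Fourier transform $\sum_ne^{ikn}\phi(n)$, the shift becomes $e^{ik\sigma_z}$. With $\kappa=k+\pi/2$ and $H=(\sigma_z-\sigma_y)/\sqrt2$, one finds $H\sigma_z\,\widehat S\widehat C_t\,\sigma_zH=-iA(t\theta)$, where
\begin{equation}\label{A}
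A(x)=\begin{pmatrix}c&-\bar s\\ s&\bar c\end{pmatrix}e^{ix\sigma_z},\qquad c=\cos\kappa,\quad s=\sin\kappa .
\end{equation}
Complex $c$ and $s$ are allowed only in Theorem \ref{exact} and Appendix B. Define
\begin{equation}
V_T(\kappa,x)=A(x+T\theta)\cdots A(x+\theta),\qquad f_T(\kappa)=V_T(\kappa,0)\chi,\qquad\chi=H\sigma_z\chi_0 .
\end{equation}
Then $P_T(n)$ is the squared norm of the coefficient of $e^{in\kappa}$ in $f_T$. The derivative of an $SU(2)$ matrix is a real multiple of an $SU(2)$ matrix, so Parseval's identity gives
\begin{equation}\label{second}
\langle X^2\rangle_T=\int_0^{2\pi}\|\partial_\kappa V_T(\kappa,0)\|^2\,\frac{d\kappa}{2\pi}.
\end{equation}

Let $\alpha=\theta/\pi$. If $\alpha$ is irrational, with continued-fraction convergents $p_j/q_j$, we set
\begin{equation}
\beta=\limsup_{m\to\infty}\frac{-\ln|\sin m\theta|}{m}=\limsup_{j\to\infty}\frac{\ln q_{j+1}}{q_j},\qquad
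\nu=\limsup_{m\to\infty}\frac{-\ln|\sin m\theta|}{\ln m}=\limsup_{j\to\infty}\frac{\ln q_{j+1}}{\ln q_j}.
\end{equation}
Suitable partial quotients produce any $\beta\in[0,\infty]$, and likewise any $\nu\in[1,\infty]$. A finite $\nu$ implies $\beta=0$. One has $\nu=1$ for almost every $\alpha$ \cite{Khinchin} and for every algebraic irrational $\alpha$ \cite{Roth}.

\section{Solution of the walk}\label{Solution}

\subsection{Exact propagator}

Let $\lambda=ie^{-i\theta/2}$. On continuous $2\pi$-periodic functions, consider the invertible isometry $(wF)(x)=\lambda^{-1}e^{ix}F(x-\theta)$, and let $\mathbf 1$ be the constant function.

\begin{theorem}\label{exact}
Let $\alpha$ be irrational, $|c|^2+|s|^2=1$ and $|c|<e^{-\beta}$. Put
\begin{equation}\label{g}
g=\sum_{m\ge1}\frac1m\left[\frac{c^mw^m}{1-e^{-2im\theta}}-\frac{\bar c^{\,m}w^{-m}}{1-e^{2im\theta}}\right],\qquad
\psi_1=\frac{\bar s}{\sqrt2}\,(1-\bar cw^{-1})^{-1}e^g\mathbf 1,\qquad
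\psi_2=\frac1{\sqrt2}\,we^g\mathbf 1 .
\end{equation}
Then $B(x)=\left(\begin{smallmatrix}\psi_1&-\bar\psi_2\\ \psi_2&\bar\psi_1\end{smallmatrix}\right)$ is continuous with values in $SU(2)$, and for all $T$ and $x$
\begin{equation}\label{floquet}
A(x+T\theta)\cdots A(x+\theta)=B(x+T\theta)\begin{pmatrix}\lambda^T&0\\0&\lambda^{-T}\end{pmatrix}B(x)^{-1}.
\end{equation}
\end{theorem}

\subsection{Classification}

\begin{theorem}\label{classes}
For every initial coin state, the walk belongs to one of four classes. Fractions $p/q$ are in lowest terms.

\textbf{I) Periodic walk:} If $\alpha=p/q$ with $q$ even, the state returns to itself, up to a phase, every $2q$ steps.

\textbf{II) Ballistic walk:} If $\alpha=p/q$ with $q$ odd, then $|X|/T$ converges in distribution to
\begin{equation}\label{vq}
v_q(\kappa)=\Big(\sum_{j=0}^{q-1}\cos^{-2j}\kappa\Big)^{-1/2},
\end{equation}
with $\kappa$ uniformly distributed. The maximal speed is $q^{-1/2}$.

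\textbf{III) Quasi-periodic localized walk:} If $\alpha$ is irrational and $\beta=0$, then $P_{esc}=0$.

\textbf{IV) Escaping walk:} If $\alpha$ is irrational and $0<\beta\le\infty$, then
\begin{equation}\label{escape}
P_{esc}=\frac2\pi\arccos e^{-\beta}.
\end{equation}
\end{theorem}

Localization does not imply a bounded width. The next theorem gives the growth of all moments.

\begin{theorem}\label{moments}
For every irrational $\alpha$, every initial coin state and every $r>0$,
\begin{equation}\label{exponent}
\limsup_{T\to\infty}\frac{\ln\langle|X|^r\rangle_T}{\ln T}=\max\Big\{0,\;r-\frac{r+1}{2\nu}\Big\}.
\end{equation}
If $\nu<\infty$, then for each $\epsilon>0$ there is a constant $C$ such that, for all $T,R\ge1$,
\begin{eqnarray}
\mathcal P_T(R)&\le&C\,R^{-1/(2\nu-1)+\epsilon},\label{tail}\\
\mathcal P_T(R)&\le&C\exp\big(-R/T^{\gamma+\epsilon}\big),\qquad\gamma=1-\frac1{2\nu}.\label{cone}
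\end{eqnarray}
If $\nu=1$, then moreover
\begin{equation}\label{typical}
\frac1T\sum_{t=1}^T\langle|X|^r\rangle_t=T^{\max\{0,(r-1)/2\}+o(1)},\qquad\sup_T\mathcal P_T(R)=R^{-1+o(1)} .
\end{equation}
\end{theorem}

For finite $\nu$, the squared mean is at most $T^{2-2/\nu+o(1)}$, while the second moment has exponent $2-3/(2\nu)$. The standard deviation therefore has upper growth exponent $1-3/(4\nu)$. This is $1/4$ for almost every angle, and it takes every value in $[1/4,1)$ within class III. Table \ref{table} lists examples.

\begin{table}[ht]
\centering
\caption{Long-time classes of the SDC walk. The rational examples are those tabulated in Ref.~\cite{PF}.}\label{table}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Class}&\textbf{Condition}&\textbf{Examples of $\theta$}\\ \hline
Periodic&$q$ even&$\pi/2$, $\pi/4$, $\pi/6$, $\pi/12$, $3.59\pi/5$\\ \hline
Ballistic&$q$ odd&$0$, $\pi/3$, $\pi/5$, $2\pi/5$\\ \hline
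Quasi-periodic localized&$\beta=0$&$\pi\sqrt2$, $\pi(\sqrt5-1)/2$, almost every angle\\ \hline
Escaping&$\beta>0$&angles with $q_{j+1}\approx e^{\beta q_j}$\\ \hline
\end{tabular}
\end{table}

\subsection{Step dependent vs.\ step independent}

With a SIC, the maximal speed is $|\cos\theta|$ \cite{Konno}. For odd $q$, the SDC front is thus faster exactly when $q^{-1/2}>|\cos\theta|$. This holds at $\pi/3$ and $2\pi/5$ and fails at $\pi/5$, in agreement with the comparison in Ref.~\cite{PF}.

Two classes of that reference turn out to be transients. The semi-classical angles $\pi/5$ and $2\pi/5$ are ballistic, with the same limit law for $|X|/T$. The classical like angle $3.59\pi/5=359\pi/500$, reported there as unbounded, brings the walker back to the origin with certainty every $1000$ steps.

\subsection{Discussion of the physical mechanism}

The phase $\lambda$ in Eq.~(\ref{floquet}) does not depend on the momentum. The quasi-energy bands are therefore flat, and momenta with $|\cos\kappa|<e^{-\beta}$ do not propagate. All remaining momenta escape along a common sequence of times, and Eq.~(\ref{escape}) is their share of the Brillouin zone.

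For $\beta=0$, only $\kappa=0$ and $\kappa=\pi$ are excluded, and their neighborhoods produce the growth of the moments. Roughly, for $\nu=1$ a component of momentum $\kappa$ travels a distance $\min(\sqrt T,1/|\sin\kappa|)$. A fraction $T^{-1/2}$ of the probability thus reaches the distance $\sqrt T$, which gives the width $T^{1/4}$.

At fixed $\kappa$, Eq.~(\ref{A}) describes an electric walk with coin angle $\kappa$ and momentum $x$. The localized eigenfunctions of Ref.~\cite{CW21} hence correspond to factorizations of the form (\ref{floquet}), for a fixed $\kappa$ and almost every field. What Theorem \ref{exact} adds is an explicit formula, valid up to the threshold $e^{-\beta}$, which lets us control the singular limit $|c|\to1$.

\section{Experimental implementation}\label{Experiment}

The coin is a half-wave plate that is turned by $\theta/2$ per step, and a similar ramp has been realized with photons \cite{Xue}. An error $\delta\theta$ changes the $T$-step propagator by at most $T(T+1)|\delta\theta|/2$ \cite{CW16}. A finite experiment therefore probes individual convergents rather than $\beta$ or $\nu$. The proof of Theorem \ref{moments} contains a prediction of this kind. If $q<Q$ are consecutive denominators with $q$ and $Q/q$ large, then $\langle X^2\rangle$ exceeds a fixed multiple of $Q^2q^{-3/2}$ before step $Q$.

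\section{Shannon entropy}\label{Entropy}

Consider the position entropy $S_P=-\sum_nP_T(n)\ln P_T(n)$.

\textbf{I)} For periodic walks, $S_P$ is periodic and vanishes every $2q$ steps.

\textbf{II)} For odd $q\ge3$, the limit law (\ref{vq}) has no atoms. Hence $\max_nP_T(n)\to0$ and $S_P\to\infty$.

\textbf{III)} For irrational $\alpha$ with $\nu<\infty$, the entropy is bounded for all times. Indeed, the Kullback-Leibler divergence of $P_T$ from the distribution proportional to $(1+|n|)^{-2}$ is non-negative, so
\begin{equation}
S_P\le\ln(\pi^2/3-1)+2\langle\ln(1+|X|)\rangle_T .
\end{equation}
The right-hand side is bounded by Eq.~(\ref{tail}). For almost every angle, a bounded entropy thus coexists with an unbounded variance.

\section{Conclusion}\label{Conclusion}

We have classified the SDC walk for all rotation angles. It is localized precisely when $\theta/\pi$ is a fraction with even denominator or an irrational number with $\beta=0$. By choosing $\theta$, one can prescribe the escaping probability anywhere in $[0,1]$, or the width exponent of a localized walk anywhere in $[1/4,1)$.

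Our lower bounds on the moments hold along sequences of times and, for $\nu=1$, for all long time averages. We have not proved a lower bound at every individual step, nor determined the factors $T^{o(1)}$.

\section{Appendix A: Justification of the classification}

Constants $C$ may depend on $\theta$ and $\epsilon$, but not on $T$, $\kappa$, $x$ or the convergent under consideration.

\subsection{Exact propagator}

We reduce the problem to a scalar first-order difference equation and solve it by taking logarithms, as is done for the Maryland model \cite{Maryland}. The use of $w$ as a variable resembles the chiral gauge for Harper's equation \cite{WZ,HKW} and Riedel's treatment of that equation in the rotation algebra \cite{Riedel}.

The series (\ref{g}) converges in operator norm because $|c|<e^{-\beta}$. Let $(\tilde wF)(x)=\lambda^{-1}e^{-ix}F(x-\theta)$ and $(uF)(x)=F(x-2\theta)$. Then
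\[
\tilde ww=-u,\qquad uwu^{-1}=e^{-2i\theta}w,\qquad u\mathbf 1=\mathbf 1 .
\]
For the column $\Psi=(\psi_1,\psi_2)$, the equation $A(x)\Psi(x-\theta)=\lambda\Psi(x)$ is equivalent to
\begin{equation}
w\psi_1=\bar c\psi_1+\bar s\psi_2,\qquad\tilde w\psi_2=-s\psi_1+c\psi_2 .
\end{equation}
The first relation is immediate from Eq.~(\ref{g}). For the second, a termwise computation gives $ugu^{-1}-g=\ln(1-cw)-\ln(1-\bar cw^{-1})$. All functions of $w$ commute, so
\[
\sqrt2\,\tilde w\psi_2=-ue^g\mathbf 1=\frac{cw-1}{1-\bar cw^{-1}}\,e^g\mathbf 1
=\Big(cw-\frac{|s|^2}{1-\bar cw^{-1}}\Big)e^g\mathbf 1=\sqrt2\,(c\psi_2-s\psi_1).
\]

Since $A$ is unitary, the continuous function $|\psi_1|^2+|\psi_2|^2$ is invariant under an irrational rotation, and hence constant. On $L^2(dx/2\pi)$, the operator $e^g$ is unitary and the functions $w^m\mathbf 1$ are orthonormal. Thus $\|\psi_2\|_2^2=1/2$ and $\|\psi_1\|_2^2=|s|^2/[2(1-|c|^2)]=1/2$, and the constant is $1$.

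The $SU(2)$ matrices $A(x)B(x-\theta)$ and $B(x)\operatorname{diag}(\lambda,\lambda^{-1})$ have the same first column, so they are equal. Iteration proves Theorem \ref{exact}.

\subsection{Periodic and ballistic behavior}

For $\theta=\pi p/q$, we need the following form of the trace formula of Refs.~\cite{Electric,CW16}:
\begin{equation}\label{trace}
\tr V_q(\kappa,x)=2c^q\cos\big(qx+\pi p(q+1)/2\big).
\end{equation}
To see it, note that the trace contains only the frequencies $q-2j$ in $x$, with $0\le j\le q$. By cyclicity and $A(x+\pi)=-A(x)$, it is multiplied by $(-1)^p=e^{iq\theta}$ under $x\mapsto x+\theta$. This leaves only $j=0$ and $j=q$, whose coefficients are products of diagonal entries.

For even $q$, Eq.~(\ref{trace}) vanishes at $x=0$. Hence $V_{2q}(\kappa,0)=V_q(\kappa,0)^2=-1$, which proves class I.

For odd $q$, we follow Ref.~\cite{Grimmett}. We have $V_{qM}(\kappa,0)=\pm V_q(\kappa,0)^M$, and $V_q(\kappa,0)$ has eigenvalues $e^{\pm i\omega}$ with $\cos\omega=(-1)^{p(q+1)/2}c^q$. Its eigenprojections $\Pi_\pm$ are smooth for $s\ne0$. By dominated convergence, the characteristic function of $X/T$ at $T=qM$ satisfies
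\[
\int f_T(\kappa)^\dagger f_T(\kappa+y/T)\frac{d\kappa}{2\pi}\longrightarrow\int\sum_\pm e^{\pm iy\omega'/q}\|\Pi_\pm\chi\|^2\frac{d\kappa}{2\pi}.
\]
Fewer than $q$ additional steps do not affect the limit. Finally, $|\omega'|/q=|c|^{q-1}|s|/\sqrt{1-c^{2q}}=v_q$, which proves class II.

\subsection{Localized and escaping behavior}

From now on, $\alpha$ is irrational. That good rational approximations cause long excursions was recognized in Refs.~\cite{Electric,CW16}. The following lemma makes this quantitative at each momentum.

\begin{lemma}\label{resonance}
Let $p/q$ be a convergent of $\alpha$ and $Q$ the next denominator. Let $0<\tau\le1/3$ and $M=\lfloor\tau Q/q\rfloor\ge2$. There are numbers $\xi_0,\dots,\xi_{M-1}\in[-1,1]$, all $\ge0$ or all $\le0$, with $\sum_j|\xi_j|\ge\tau M/8$, such that whenever $|c|^q\le1/2$,
\begin{equation}\label{res}
\pm V_{qM}(\kappa,0)=e^{i\Omega}\Pi_++e^{-i\Omega}\Pi_-+O(\tau),\qquad\Omega(\kappa)=\sum_j\arccos(\xi_jc^q).
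\end{equation}
Here $\Pi_\pm(\kappa)$ are complementary rank-one projections with $\|\partial_\kappa\Pi_\pm\|=O(q)$. The overall sign and the $\xi_j$ do not depend on $\kappa$, and the implied constants are absolute.
\end{lemma}

\textit{Proof.} Put $\delta=q\theta-\pi p$, so that $\pi/(2Q)<|\delta|<\pi/Q$ \cite{Khinchin} and $Mq|\delta|\le\pi\tau$. Up to a sign, $V_{qM}(\kappa,0)$ is the ordered product of the blocks $V_q(\kappa,j\delta)$, $0\le j<M$. Let $U_j$ be the block $V_q(\kappa,j\delta)$ computed with $\pi p/q$ in place of $\theta$. Comparing unitary factors one at a time gives
\[
\|V_q(\kappa,j\delta)-U_j\|\le q|\delta|,\qquad\|U_{j+1}-U_j\|\le q|\delta|,\qquad\|\partial_\kappa U_j\|\le q .
\]
Replacing all blocks by the $U_j$ thus costs $O(\tau)$.

By Eq.~(\ref{trace}), $U_j$ has eigenvalues $e^{\pm i\omega_j}$, where $\cos\omega_j=\xi_jc^q$ and $\xi_j=\cos(jq\delta+\pi p(q+1)/2)$. Since $\omega_j\in[\pi/3,2\pi/3]$, the eigenprojections
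\[
\Pi^j_\pm=\frac{U_j-e^{\mp i\omega_j}}{\pm2i\sin\omega_j}
\]
are uniformly Lipschitz functions of $U_j$. Hence $\sum_j\|\Pi_\pm^{j+1}-\Pi^j_\pm\|=O(\tau)$. Applying the $U_j$ successively then gives $U_{M-1}\cdots U_0\Pi^0_\pm=e^{\pm i\Omega}\Pi_\pm^0+O(\tau)$. This is Eq.~(\ref{res}) with $\Pi_\pm=\Pi^0_\pm$.

Up to a common sign, $\xi_j$ is $\cos(jq\delta)$ for odd $q$ and $\sin(jq|\delta|)$ for even $q$, with $jq|\delta|\le\pi/3$. In the first case $\sum_j|\xi_j|\ge M/2$. In the second, $\sum_j|\xi_j|\ge(q/Q)M(M-1)/2\ge\tau M/8$. \hfill$\square$

\medskip
Let $E=\{\kappa:|c|<e^{-\beta}\}$. Its complement has normalized measure $\mu=(2/\pi)\arccos e^{-\beta}$. Since $\|f_T(\kappa)\|=1$, the functions $1_Ef_T$ and $1_{E^c}f_T$ have squared $L^2$ norms $1-\mu$ and $\mu$. We show that $P_{esc}=\mu$.

\textit{Upper bound.} By Theorem \ref{exact}, every $1_Ef_T$ lies in the image of the map
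\[
(x,y)\longmapsto1_E(\kappa)B_\kappa(x)e^{iy\sigma_z}B_\kappa(0)^{-1}\chi
\]
from the two-torus to $L^2$. This map is continuous by dominated convergence, so its image is compact. Fourier tails tend to zero uniformly on compact subsets of $L^2$. Hence $P_{esc}\le\mu$, which already proves class III.

\textit{Lower bound.} Let $\beta>0$. Choose convergents with $(\ln Q)/q\to\beta$, and apply Lemma \ref{resonance} with $\tau=1/q$. Let $I$ be a compact interval on which $e^{-\beta}<|c|<1$. There
\[
\Omega'=\sum_j\frac{q\,\xi_jc^{q-1}s}{\sqrt{1-\xi_j^2c^{2q}}}.
\]
All terms have the same sign, so $|\Omega'|\ge|c|^{q-1}|s|M/8$. Since $M=\lfloor Q/q^2\rfloor$, this grows exponentially in $q$, uniformly on $I$. Each non-zero term has a logarithmic derivative bounded by $C_Iq$, so $|\Omega''|\le C_Iq|\Omega'|$. One integration by parts yields
\[
\Big\|\int_Ie^{\pm i\Omega}\Pi_\pm\,d\kappa\Big\|\le\frac{C_Iq}{\min_I|\Omega'|}\longrightarrow0 .
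\]
Thus $\int_If_{qM}\,d\kappa\to0$ for all such $I$, and $1_{E^c}f_{qM}$ tends weakly to zero. For each fixed $R$, the probability of $|n|\le R$ at these times therefore has upper limit at most $1-\mu$. Hence $P_{esc}\ge\mu$, and Theorem \ref{classes} is proved.

\subsection{Upper bounds on the spreading}

For $\nu=\infty$, the upper bound in Eq.~(\ref{exponent}) follows from $|X|\le T$. In this subsection we assume $\nu<\infty$ and fix a small $\epsilon>0$. We bound the propagator at complex momenta $z$.

\begin{lemma}\label{disc}
For real $\kappa$ with $s\ne0$, put
\[
\ell(\kappa)=2|s|\sum_{m\ge1}\frac{e^{-(m-1)s^2/4}}{|\sin m\theta|}.
\]
Then $\|V_T(z,x)\|\le K=16e^2$ for all $T$, all real $x$ and all $|z-\kappa|\le1/\ell(\kappa)$.
\end{lemma}

\textit{Proof.} Since $\ell\ge8/|s|$, we have on this disc
\[
|\sin z|\le2|s|,\qquad|\cos z-c|\le2|s|/\ell\le s^2/4,\qquad|\cos z|\le e^{-s^2/4}.
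\]
Continue Eq.~(\ref{g}) analytically by replacing $c,\bar c$ with $\cos z$ and $\bar s$ with $\sin z$. In the operator norm on continuous functions,
\[
\|g_z-g_\kappa\|\le\sum_{m\ge1}\frac{|\cos^mz-c^m|}{m|\sin m\theta|}\le1 .
\]
The same bound holds for $h_z=g_z-\ln(1-w^{-1}\cos z)$, whose terms differ from those of $g_z$ only by constant phases. Now
\[
\psi_{1,z}=\frac{\sin z}{s}\,e^{h_z-h_\kappa}\psi_{1,\kappa},\qquad\psi_{2,z}=e^{g_z-g_\kappa}\psi_{2,\kappa},
\]
so both functions are bounded by $2e$. Continue $\bar\psi_j$ as $\overline{\psi_{j,\bar z}}$. The identities $\det B=1$ and (\ref{floquet}) persist by analyticity, and $\|B^{-1}\|=\|B\|\le4e$. \hfill$\square$

\medskip
To estimate $\ell$, put $\Delta(n)=\max_{1\le m\le n}\operatorname{dist}(m\alpha,\mathbb Z)^{-1}$. Then $\Delta(n)\le n^{\nu+o(1)}$, and $\Delta(n)\le2q_j$ for $n<q_j$ \cite{Khinchin}. The points $0,\alpha,\dots,n\alpha$ are $1/\Delta(n)$-separated modulo one, so
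\begin{equation}\label{Sigma}
\Sigma(n):=\sum_{m=1}^n\frac1{|\sin m\theta|}\le\Delta(n)(1+\ln n).
\end{equation}
Grouping the terms of $\ell$ into blocks of length $N=\lceil s^{-2}\rceil$ gives
\begin{equation}\label{l1}
\ell(\kappa)\le2|s|\sum_{j\ge1}e^{-(j-1)/4}\,\Sigma(jN)\le C|s|^{1-2\nu-\epsilon}.
\end{equation}
For a large denominator $q=q_j$, we also have
\begin{equation}\label{l2}
\ell(\kappa)\le C|s|\,q\ln q\qquad\text{if }|s|\ge q^{-1/2+\epsilon}.
\end{equation}
Here the terms $m<q$ are covered by Eq.~(\ref{Sigma}). The other terms have a bounded sum, because $1/|\sin m\theta|\le Cm^{\nu+1}$ and $s^2\ge q^{-1+2\epsilon}$.

\textit{Proof of Eq.~(\ref{tail}).} For $y>0$, Lemma \ref{disc} and the Schwarz lemma give $\|f_T(\kappa+y)-f_T(\kappa)\|\le2K\min(1,y\ell(\kappa))$. With $b=2\nu-1+\epsilon$, Parseval's identity and Eq.~(\ref{l1}) yield
\[
\sum_n|e^{iny}-1|^2P_T(n)\le C\int\min(1,y^2|s|^{-2b})\,d\kappa\le Cy^{1/b}.
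\]
For $|n|>R$, the average of $|e^{iny}-1|^2$ over $0<y<2/R$ is at least $1$. This proves Eq.~(\ref{tail}).

The momenta close to $0$ and $\pi$ need a separate estimate.

\begin{lemma}\label{block}
Let $q=q_j$ be large, $|s|\le q^{-1/2+\epsilon}$ and $\rho=q^{-1/2-2\epsilon}$. Then $\|V_t(z,x)\|\le C$ for all $t\le q$, all real $x$ and all $|z-\kappa|\le\rho$.
\end{lemma}

\textit{Proof.} \textit{I) The case $|s|\ge q^{-1/2-\epsilon}$.} Let $\alpha'=\theta'/\pi$ have the same partial quotients as $\alpha$ up to index $j$, followed only by ones. Then $|\alpha-\alpha'|\le2/q^2$. The later denominators of $\alpha'$ at most double at each stage, so $\Delta'(n)\le4\max(n,q)$. The first inequality in Eq.~(\ref{l1}), applied to $\theta'$, gives
\[
\ell'(\kappa)\le C|s|\max(s^{-2},q)\ln q\le Cq^{1/2+\epsilon}\ln q\le1/\rho .
\]
By Lemma \ref{disc}, every product of consecutive factors $A(x+m\theta')$ is bounded by $K$ on our disc.

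Write $A(x+m\theta)=A(x+m\theta')+D_m$. Then $\sum_{m\le q}\|D_m\|\le e\,q^2|\theta-\theta'|\le2\pi e$. Expanding the product in the $D_m$ gives
\[
\|V_t\|\le K\prod_{m\le t}(1+K\|D_m\|)\le Ke^{2\pi eK}.
\]

\textit{II) The case $|s|<q^{-1/2-\epsilon}$.} A shift of $\kappa$ by $\pi$ only changes signs, so we may assume $|z|\le3q^{-1/2-\epsilon}$. With $\varphi_n=nx+\theta n(n+1)/2$,
\begin{equation}\label{dyson}
V_t(z,x)=e^{i\varphi_t\sigma_z}\sum_{m=0}^t\cos^{t-m}\!z\,\sin^m\!z\sum_{t\ge n_m>\dots>n_1\ge1}J_{n_m}\cdots J_{n_1},\qquad
J_n=\begin{pmatrix}0&-e^{-2i\varphi_n}\\e^{2i\varphi_n}&0\end{pmatrix}.
\end{equation}
Weyl's differencing (squaring the sum and summing geometric series) and Eq.~(\ref{Sigma}) give
\[
\sup_y\Big\|\sum_{n=1}^tJ_ne^{iny}\Big\|^2\le t+2\Sigma(q-1)\le Cq\ln q .
\]
The indicator of $n'>n$ equals $\int d(y)e^{i(n'-n)y}dy/2\pi$, where $d(y)=\sum_{l=1}^te^{-ily}$ satisfies $\int|d|\,dy\le C\ln q$. Inserting this for the $m-1$ order conditions factorizes the inner sum in Eq.~(\ref{dyson}). Its norm is therefore at most $(Cq^{1/2}\ln^{3/2}q)^m$. For large $q$, we obtain
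\[
\|V_t\|\le e^{q|z|^2/2}\sum_{m\ge0}\big(Cq^{-\epsilon}\ln^{3/2}q\big)^m\le2 .
\]
\hfill$\square$

\textit{Proof of Eq.~(\ref{cone}).} It suffices to consider large $T$. Choose $q=q_j\le T<q_{j+1}$, so that $q\ge T^{1/\nu-\epsilon}$.

Suppose that $|s|\le q^{-1/2+\epsilon}$. Lemma \ref{block}, the Schwarz lemma and unitarity at real $\kappa$ give $\|V_t(\kappa+i\eta,x)\|\le1+C|\eta|/\rho$ for $t\le q$ and $|\eta|\le\rho$. Since $V_T$ consists of at most $2T/q$ such blocks, it is bounded by a constant for $|\eta|\le q\rho/T$. This range includes $|\eta|\le T^{-\gamma-3\epsilon}$.

Suppose instead that $|s|>q^{-1/2+\epsilon}$. Use Eq.~(\ref{l2}) if $|s|\le T^{-1/(2\nu)}$, and Eq.~(\ref{l1}) otherwise. Both give $\ell\le T^{\gamma+3\epsilon}$, so Lemma \ref{disc} applies. After renaming $\epsilon$, we have shown that
\begin{equation}\label{strip}
\|V_T(z,0)\|\le C\qquad\text{for }|\operatorname{Im}z|\le T^{-\gamma-\epsilon}.
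\end{equation}
Parseval's identity on the two edges of this strip gives $\sum_n\exp(2|n|T^{-\gamma-\epsilon})P_T(n)\le C$, which implies Eq.~(\ref{cone}).

Finally, write $\langle|X|^r\rangle_T=\int_0^\infty rR^{r-1}\mathcal P_T(R)\,dR$. Use Eq.~(\ref{tail}) below $R=T^{\gamma+2\epsilon}$ and Eq.~(\ref{cone}) above it. With $r_c=1/(2\nu-1)$, this gives the upper bound in Eq.~(\ref{exponent}):
\begin{equation}\label{upper}
\langle|X|^r\rangle_T\le T^{\max\{0,\zeta(r)\}+o(1)},\qquad\zeta(r)=\gamma(r-r_c)=r-\frac{r+1}{2\nu}.
\end{equation}

\subsection{Lower bounds on the spreading}

\textit{I) The second moment for $1<\nu\le\infty$.} Fix $\tau$ so small that the error in Eq.~(\ref{res}) has norm at most $1/2$. On $I=[2q^{-1/2},3q^{-1/2}]$, the function $c^q$ decreases from $e^{-2}+o(1)$ to $e^{-9/2}+o(1)$. For large $q$, the phase $\Omega$ is therefore monotone on $I$ and changes by at least $\tau M/80$.

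Consequently, $\frac12\tr V_{qM}$ passes between values $\ge1/2$ and values $\le-1/2$ at least $\tau M/(80\pi)-2$ times. For large $M$, this gives $\int_I\|\partial_\kappa V_{qM}\|\,d\kappa\ge M/C$. Equation (\ref{second}) and the Cauchy-Schwarz inequality yield
\begin{equation}
\langle X^2\rangle_T\ge M^2q^{1/2}/C=T^2q^{-3/2}/C\qquad\text{at }T=qM\in[\tau Q/2,\tau Q].
\end{equation}
Along convergents with $\ln Q/\ln q\to\nu$, the right-hand side is $T^{\zeta(2)-o(1)}$.

\textit{II) The second moment for $\nu=1$.} By Eq.~(\ref{dyson}), $\|\partial_\kappa V_t(0,0)\|=|G_t|$, where $G_t=\sum_{n=1}^te^{i\theta n(n+1)}$. For $t\le T$, Eq.~(\ref{strip}) and Cauchy's estimate give $\|\partial_\kappa^2V_t\|\le CT^{1+2\epsilon}$. Hence $\|\partial_\kappa V_t\|\ge|G_t|/2$ on an interval of length $|G_t|/(CT^{1+2\epsilon})$, and
\begin{equation}\label{cube}
\langle X^2\rangle_t\ge|G_t|^3/(CT^{1+2\epsilon}).
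\end{equation}
Let $L=\lfloor T^{1-\epsilon}\rfloor$, so that $\Sigma(L)=o(T)$ by Eq.~(\ref{Sigma}). For large $T$,
\[
4\sum_{t=1}^T|G_t|^2\ge\sum_{t=1}^{T-L}|G_{t+L}-G_t|^2=\sum_{t=1}^{T-L}\Big|\sum_{n=1}^Le^{i\theta n(n+1)}e^{2i\theta nt}\Big|^2\ge(T-L)L-2L\Sigma(L)\ge\frac{TL}2 .
\]
By Jensen's inequality, the average of $|G_t|^3$ is at least $(L/8)^{3/2}$. Since $\epsilon$ is arbitrary, Eq.~(\ref{cube}) gives $T^{-1}\sum_{t\le T}\langle X^2\rangle_t\ge T^{1/2-o(1)}$. In particular, $\langle X^2\rangle_T\ge T^{\zeta(2)-o(1)}$ along a sequence of times.

\textit{III) All moments.} Let $r>r_c$ and $r\ne2$. Since $r_c\le1$, we can write $2=ar+(1-a)r'$ with $r'>r_c$ and $0<a<1$. H\"older's inequality reads
\[
\langle X^2\rangle\le\langle|X|^r\rangle^a\,\langle|X|^{r'}\rangle^{1-a}.
\]
Insert the lower bound for the second moment and Eq.~(\ref{upper}) for $r'$. Because $\zeta$ is affine, we obtain $\langle|X|^r\rangle_T\ge T^{\zeta(r)-o(1)}$ along the same times. For $\nu=1$, the argument applies equally to the time-averaged distribution. For $r\le r_c$, it suffices that $|X|\ge1$ at odd times. This proves Eq.~(\ref{exponent}) and the first part of Eq.~(\ref{typical}).

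\textit{IV) The tail for $\nu=1$.} Given a large $R$, let $T=\lceil R^{1/(1/2-3\epsilon)}\rceil$. Some $t\le T$ has $\langle X^2\rangle_t\ge T^{1/2-\epsilon}$. By Eq.~(\ref{tail}), the sites $|n|\le R$ contribute at most $CR^{1+\epsilon}\le CT^{1/2-2\epsilon}$ to this moment. By Eq.~(\ref{cone}), used with $\epsilon/2$, the sites $|n|>T^{1/2+\epsilon}$ contribute $o(1)$. Hence $\mathcal P_t(R)\ge\frac12T^{-1/2-3\epsilon}$. Together with Eq.~(\ref{tail}), this completes the proof of Theorem \ref{moments}.

\section{Appendix B: General ramped coins}

References \cite{Xue,CW16} consider steps of the form $\widehat S\,e^{it\theta\sigma_x}C_0$, with a fixed $C_0=\left(\begin{smallmatrix}a&b\\-\bar b&\bar a\end{smallmatrix}\right)\in SU(2)$. Conjugation by $C_0$ and then by the Hadamard matrix turns such a step into the matrix $A(t\theta)$ of Eq.~(\ref{A}). Now $c$ and $s$ are trigonometric polynomials in $k$, and
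\[
c(k)=\operatorname{Re}(ae^{ik})+i\operatorname{Im}(be^{-ik}).
\]

\begin{theorem}
Let $\alpha$ be irrational. If $\beta=0$, this walk is localized for every $C_0$. If $\max_k|c(k)|<e^{-\beta}$, there are $C,\eta>0$ with $P_T(n)\le Ce^{-\eta|n|}$ for all $T$ and $n$.
\end{theorem}

\textit{Proof.} The trigonometric polynomial $|c(k)|^2$ has mean $1/2$, so it equals $1$ at only finitely many points. For $\beta=0$, Theorem \ref{exact} thus applies almost everywhere, and the compactness argument for class III gives $P_{esc}=0$.

Under the second hypothesis, the analytic continuations of $c$ and $\bar c$ stay uniformly below $e^{-\beta}$ in modulus on some strip $|\operatorname{Im}k|\le\eta$. Then $B$ and $B^{-1}$ are analytic and bounded there, uniformly in $x$. By Eq.~(\ref{floquet}), so is the propagator, uniformly in $T$. Its Fourier coefficients therefore decay exponentially. \hfill$\square$

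\medskip
A bounded continued fraction gives $\beta=0$, so the conjecture of Ref.~\cite{CW16} holds in the sense that $P_{esc}=0$. In the example studied there, $a=b=1/\sqrt2$ with the golden ratio, $|c|=1/\sqrt2$ and the localization is exponential. For $C_0=1$, the walk is equivalent to the SDC walk. Theorem \ref{moments} then shows that the conjecture cannot be strengthened to a bounded variance for all coins.

\end{document}
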